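\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{On the Shannon Information and the Total Information Content of Many Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brukner and Zeilinger (2001) objected that the Shannon information of a fixed set of measurements yields no unitarily invariant `total information content'. Timpson (2003) replied that no such invariance need be demanded. We show that for long sequences of systems the demand can in fact be met, up to a bounded error. For every $d$ and $N$ there is a single orthonormal basis of $N$ $d$-level systems in which the Shannon information of every state $\rho^{\otimes N}$ exceeds its von Neumann entropy by at most $d(d-1)/2+2\ln d+C$ nats, where $C$ is an absolute constant. Earlier bounds, going back to Hayashi (2001), grow as $\ln N$. The same basis attains the Holevo bound, with the same error, for every ensemble of repeated preparations. Finally, the leading term is shown to be optimal: over such ensembles, the largest gap between the Holevo quantity and the accessible information converges to exactly $d(d-1)/2$.
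\end{abstract}

\section{Introduction}

Whether the Shannon information is fit to describe measurements on quantum systems has been disputed since Brukner and Zeilinger (1999, 2001) proposed to replace it with a quadratic measure. One of their arguments concerns `total information content'. When their measure is summed over a complete set of mutually unbiased bases of a $d$-level system, the result, $I_{tot}=\Tr(\rho-\one/d)^2$, is unchanged by unitary transformations of the state. The corresponding sum of Shannon informations lacks this property. Nor, they urge, does it help to appeal to the von Neumann entropy $S(\rho)$. This agrees with the Shannon information only in an eigenbasis of $\rho$, and to choose such a basis one must know the state already.

Timpson (2003) answered that the requirement is unreasonable (see also Hall 2000). He traced the invariance of $I_{tot}$ to the geometry of the Hilbert-Schmidt norm, and pointed out that $S(\rho)$ is tied to measurement in any case, as a lower bound on the Shannon information of every maximal measurement. This reply leaves the premiss of the objection standing. It provides no measurement, chosen in advance of the state, whose Shannon information is invariant or equal to the von Neumann entropy.

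We shall see that the premiss largely gives way once the systems may be measured together. The Shannon information has its operational meaning for long sequences, and for a sequence of any length there is \textit{one} maximal projective measurement whose Shannon information reproduces the von Neumann entropy of the whole sequence, for \textit{every} $\rho$, with an error that does not grow with the length. We shall also find the size of the unavoidable error, to leading order in $d$.

We first make the question precise, recall what was known and state our two theorems (Section~\ref{question}). After collecting some facts about repeated preparations (Section~\ref{structure}), we construct the measurement (Section~\ref{construction}) and then ask whether any other could do better (Section~\ref{lower}). An Appendix proves a known entropy inequality needed for this last step.

\section{Information content and long sequences}\label{question}

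\subsection{The excess of a measurement}

We use natural logarithms and write $\varphi(p)=-p\ln p$. If $F=\{E_i\}$ is a POV measurement and $\omega$ a state, the Shannon information of the outcomes and its \textit{excess} over the von Neumann entropy are
\[
H_F(\omega)=\sum_i\varphi(\Tr\omega E_i),\qquad \Delta_F(\omega)=H_F(\omega)-S(\omega).
\]
For measurement in an orthonormal basis $B$ we have $\Delta_B\geq0$, with equality in an eigenbasis.\footnote{It matters that the measurement be maximal. By discarding outcomes or adding noise one can move $H_F$ to either side of $S$, and agreement between the two would then signify little.}

An ensemble $\{\mu_k,\omega_k\}$ has Holevo quantity $\chi=S(\sum_k\mu_k\omega_k)-\sum_k\mu_kS(\omega_k)$, and this cannot increase when a quantum channel is applied to the states (Lindblad 1975). In particular $\chi$ bounds the mutual information between preparation and outcome for any measurement (Holevo 1973), and hence also its supremum over measurements, the accessible information $I_{acc}$. Rearranged, Holevo's bound says that the excess is convex:
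\begin{equation}\label{convex}
\Delta_F\Big(\sum_k\mu_k\omega_k\Big)\leq\sum_k\mu_k\Delta_F(\omega_k).
\end{equation}

\subsection{How small can the excess be?}

Suppose that $N$ systems of dimension $d\geq2$ are each prepared in the state $\rho$. We want a basis, independent of $\rho$, for which $\Delta_B(\rho^{\otimes N})$ is always small. Throughout, we put
\[
m=\frac{d(d-1)}{2}.
\]

If each system is measured in a basis fixed beforehand, the worst excess is proportional to $N$, since a random pure state has mean Shannon information $\frac12+\dots+\frac1d$ in any basis (Jozsa, Robb and Wootters 1994). This is the setting of Brukner and Zeilinger's objection.

Collective measurements do much better. Building on Hiai and Petz (1991), Hayashi (2001) considered bases adapted to the decomposition of $(\C^d)^{\otimes N}$ into irreducible representations of the unitary group. His argument bounds the excess by the logarithm of the largest irreducible dimension, and thus by $m\ln(N+1)$. The device remains in use, for instance in the universal work extraction of Watanabe and Takagi (2025), and we know of no earlier bound of smaller order than $\ln N$. For the usual choice of basis, made of weight vectors, the logarithm is really present: a uniform superposition gives multinomial outcomes, with entropy $\frac{d-1}{2}\ln N+O(1)$. Our main result removes it.

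\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $d\geq2$ and $N\geq1$, some orthonormal basis $B$ of $(\C^d)^{\otimes N}$ satisfies
\[
NS(\rho)\ \leq\ H_B(\rho^{\otimes N})\ \leq\ NS(\rho)+\frac{d(d-1)}{2}+2\ln d+C
\]
for all density operators $\rho$ on $\C^d$.
\end{theorem}

Write $K_d=m+2\ln d+C$. It follows that for every state $\rho$ and unitary $U$,
\[
\big|H_B\big((U\rho U^\dagger)^{\otimes N}\big)-H_B(\rho^{\otimes N})\big|\leq K_d .
\]
The Shannon information \textit{per system} is therefore unitarily invariant to within $K_d/N$, and the invariant it approaches is $S(\rho)$. By (\ref{convex}), the bound $\Delta_B\leq K_d$ extends to all mixtures of tensor powers.

There is also a consequence for communication. By a \textit{repeated preparation} we mean an ensemble of states $\rho^{\otimes N}$ in which $\rho$ is drawn from an arbitrary probability measure. If $\bar\omega$ is the average state, then $H_B(\bar\omega)\geq S(\bar\omega)$, so measurement in any basis $B$ yields the mutual information
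\begin{equation}\label{mutual}
H_B(\bar\omega)-\E H_B(\rho^{\otimes N})\ \geq\ \chi-\sup_\rho\Delta_B(\rho^{\otimes N}).
\end{equation}
The basis of Theorem~\ref{main} thus comes within $K_d$ of the Holevo bound for all repeated preparations at once. Our second result shows that the leading term of $K_d$ would be needed even if the measurement could be an arbitrary one, tailored to the ensemble.

\begin{theorem}\label{second}
Let $\Gamma_N$ be the supremum of $\chi-I_{acc}$ over all repeated preparations of $N$ systems of dimension $d$. Then $\Gamma_N\leq m$ for every $N$, and $\lim_{N\to\infty}\Gamma_N=m$. Consequently every sequence of bases $B_N$ has
\[
\liminf_{N\to\infty}\ \sup_\rho\Delta_{B_N}(\rho^{\otimes N})\ \geq\ \frac{d(d-1)}{2}.
\]
\end{theorem}

From now on $C$ denotes absolute constants which may change from line to line. We assume $N\geq2$, since for $N=1$ any basis has excess at most $\ln d$, and we write $\|\cdot\|$ for the operator norm and the norm of a vector.

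\section{The structure of repeated preparations}\label{structure}

\subsection{Symmetry types}

We need some standard representation theory (see e.g.\ Goodman and Wallach (2009)). A \textit{type} is a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_d\geq0)$ of $N$. Schur-Weyl duality gives
\[
(\C^d)^{\otimes N}=\bigoplus_\lambda V_\lambda\otimes\C^{f_\lambda},\qquad
g^{\otimes N}=\bigoplus_\lambda\pi_\lambda(g)\otimes\one
\]
for any $d\times d$ matrix $g$. Here $V_\lambda$ is the irreducible representation of $U(d)$ with highest weight $\lambda$, and $f_\lambda$ is the number of standard tableaux of shape $\lambda$. The dimension of $V_\lambda$ is
\begin{equation}\label{weyl}
D_\lambda=\prod_{i<j}(1+c_{ij}),\qquad c_{ij}=\frac{\lambda_i-\lambda_j}{j-i}.
\end{equation}
Hence $D_\lambda\leq(N+1)^m$, and $D_\lambda\leq(N+1)^{k(d-1)}$ if $\lambda$ has $k$ non-zero parts. We put
\[
P_\rho(\lambda)=f_\lambda\Tr\pi_\lambda(\rho),\qquad
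\rho_\lambda=\frac{\pi_\lambda(\rho)}{\Tr\pi_\lambda(\rho)},\qquad
\tau(\lambda)=P_{\one/d}(\lambda)=\frac{f_\lambda D_\lambda}{d^N},
\]
ignoring $\rho_\lambda$ when $P_\rho(\lambda)=0$. So $\rho^{\otimes N}$ may be prepared by choosing $\lambda$ with probability $P_\rho(\lambda)$, choosing one of the $f_\lambda$ copies of $V_\lambda$ uniformly, and preparing $\rho_\lambda$ there. When $\lambda$ is fixed we drop it from $D$, $f$ and $\pi$.

\subsection{Coherent states}

Let $v\in V_\lambda$ be a unit highest weight vector. The \textit{coherent states} are the vectors $x=\pi(U)v$, and $dx$ will denote the probability measure on them obtained from Haar measure. By Schur's lemma,
\begin{equation}\label{schur}
D_{k\lambda}\int\pr{x}^{\otimes k}\,dx=\Pi_k ,
\end{equation}
where $\Pi_k$ projects onto the irreducible subspace generated by $v^{\otimes k}$; in particular $\Pi_1=\one$. For a state $\sigma$ on $V_\lambda$ define
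\[
Q_\sigma(x)=\langle x|\sigma|x\rangle,\quad
W(\sigma)=D\!\int\!\varphi(Q_\sigma(x))\,dx,\quad
\Phi(\sigma)=D\!\int\! Q_\sigma(x)\pr{x}\,dx .
\]
Thus $W\geq0$ is the entropy of Wehrl (1979), and $\Phi$ is the channel that measures a coherent state and prepares it again. For pure states we write the vector in place of $\sigma$.

\begin{lemma}\label{coherent}
(a) Each $\rho_\lambda$ is a finite mixture of coherent states.

(b) Every coherent state has Wehrl entropy $w_\lambda=\sum_{i<j}c_{ij}/(1+c_{ij})\leq m$.

(c) For every state $\sigma$ on $V_\lambda$, $W(\Phi(\sigma))\leq W(\sigma)+2m$.
\end{lemma}

\begin{proof}
(a) Inserting (\ref{schur}) with $k=1$ between two factors $\pi(\rho^{1/2})$ expresses $\pi(\rho)$ as a positive combination of the operators $\pr{y}$, with $y=\pi(\rho^{1/2}U)v$. Factor $\rho^{1/2}U$ as a unitary matrix times an upper triangular one. The latter multiplies $v$ by a scalar, so $y$ is a multiple of a coherent state. Carath\'eodory's theorem makes the mixture finite.

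(b) This calculation is familiar (cf.\ Sugita 2002). By (\ref{weyl}) and (\ref{schur}),
\[
\int Q_v^{\,k}\,dx=\prod_{i<j}(1+kc_{ij})^{-1}
\]
for positive integers $k$. These are also the moments of $\prod_{i<j} u_{ij}^{c_{ij}}$, where the $u_{ij}$ are independent and uniform on $[0,1]$. Moments determine a distribution on $[0,1]$, so the formula holds for all real $k>0$. Now differentiate at $k=1$.

(c) For coherent states $x$ and $y$ we have $\Pi_2\geq\pr{x}^{\otimes2}$. Also $D_{2\lambda}\leq2^mD$ by (\ref{weyl}). Hence
\[
Q_{\Phi(\sigma)}(y)=\frac{D}{D_{2\lambda}}\Tr\big[\Pi_2(\sigma\otimes\pr{y})\big]\geq2^{-m}Q_\sigma(x)\,|\langle x|y\rangle|^2 .
\]
Take minus the logarithm and average over the probability distribution $D^2Q_\sigma(x)|\langle x|y\rangle|^2\,dx\,dy$. The result is $W(\Phi(\sigma))\leq m\ln2+W(\sigma)+w_\lambda$.
\end{proof}

\subsection{A use for $I_{tot}$}

Brukner and Zeilinger's quantity has a part to play in our construction. Put $\xi=dI_{tot}=d\Tr\rho^2-1$. Let $X_{ij}$ exchange systems $i$ and $j$, and consider
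\[
Z=\frac2N\sum_{i<j}(dX_{ij}-1).
\]
This observable has mean $(N-1)\xi$; a multiple of it, shifted by a constant, is the usual estimator of purity (B\u{a}descu, O'Donnell and Wright 2019). The sum of all transpositions acts on type $\lambda$ as the scalar $\frac12\sum_i\lambda_i(\lambda_i-2i+1)$, so $Z$ acts there as
\[
z_\lambda=\frac dN\sum_i\lambda_i(\lambda_i-2i+1)-(N-1).
\]
We set $\kappa_\lambda=z_\lambda+d^2$.

\begin{lemma}\label{moment}
(a) For every $\rho$, $\|\pi_\lambda(\rho)\|\leq d^{-N}e^{\kappa_\lambda}$; and $\kappa_\lambda\geq1$.

(b) There is an absolute constant $C_0$ such that for every $\rho$,
\[
\sum_\lambda P_\rho(\lambda)\big(z_\lambda-(N-1)\xi\big)^4\leq C_0\,(d^4+d^2N^2\xi^2).
\]
\end{lemma}

\begin{proof}
Let $r_1\geq\dots\geq r_d$ be the eigenvalues of $\rho$.

(a) The largest eigenvalue of $\pi_\lambda(\rho)$ is $\prod_ir_i^{\lambda_i}\leq\prod_i(\lambda_i/N)^{\lambda_i}$. Using $\ln t\leq t-1$,
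\[
\ln\big(d^N\|\pi_\lambda(\rho)\|\big)\leq\frac dN\sum_i\lambda_i^2-N=z_\lambda-1+\frac dN\sum_i(2i-1)\lambda_i\leq\kappa_\lambda-1 .
\]
The last step uses $\sum_i(2i-1)\lambda_i\leq dN$, which holds because $\lambda_i$ decreases with $i$. The second expression is non-negative, so $\kappa_\lambda\geq1$.

(b) Let $g=d\rho-(1+\xi)\one$, let $g_i$ be its copy on system $i$, and put $h_{ij}=dX_{ij}-1-\xi-g_i-g_j$. Then $\|g\|\leq d$ and $\|h_{ij}\|\leq4d$. Moreover $\Tr\rho g=0$, and the partial expectation of $h_{ij}$ over either of its systems, in the state $\rho$, vanishes. We have
\[
Z-(N-1)\xi=\frac{2(N-1)}{N}\sum_ig_i+\frac2N\sum_{i<j}h_{ij}.
\]
The first sum commutes with all permutations and hence with $Z$. The two terms may therefore be treated as jointly distributed random variables, and it is enough to bound the fourth moment of each.

The $g_i$ are independent and centred, with variance at most $\sum_ir_i(dr_i-1)^2\leq\sum_i(dr_i-1)^2=d\xi$. Their sum thus has fourth moment at most $3N^2d^2\xi^2+Nd^3\xi$, and $Nd^3\xi\leq d^4+d^2N^2\xi^2$.

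In the expansion of $(\sum h_{ij})^4$, a product has zero expectation if some system occurs in just one of its four factors. Each remaining product involves at most four systems. There are at most $CN^4$ of these, each of norm at most $(4d)^4$, so the second term has fourth moment at most $Cd^4$.
\end{proof}

Now fix an absolute constant $A\geq2$ such that $4^6C_0(2+t\ln(1+5t))\leq t^2/2$ for all $t\geq A$, and put
\[
M=m+A .
\]
Note that $d^2\leq4M$. Call a type \textit{central} if $z_\lambda\leq M/4$; in that case $\kappa_\lambda\leq5M$. Two features of the central types will matter.

First, they occupy nearly all of the Hilbert space. For a non-central type $\kappa_\lambda\leq17z_\lambda$, and the function $(2+M\ln(1+17z))/z^4$ decreases for $z>0$. Lemma~\ref{moment}(b) with $\rho=\one/d$ therefore gives
\begin{equation}\label{room}
\sum_{\lambda\ \text{non-central}}\!\!\!\tau(\lambda)\big(2+M\ln(1+\kappa_\lambda)\big)
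\leq\frac{2+M\ln(1+5M)}{(M/4)^4}\,C_0d^4\leq\frac12 .
\end{equation}

Second, they are improbable unless $\rho$ is very mixed. If $N\xi>M$, then every central type has $(N-1)\xi-z_\lambda\geq N\xi/4$, so that
\begin{equation}\label{rare}
\sum_{\lambda\ \text{central}}P_\rho(\lambda)\leq C_0\,\frac{d^4+d^2N^2\xi^2}{(N\xi/4)^4}\leq\frac CM .
\end{equation}

\section{Construction of the measurement}\label{construction}

Lemma~\ref{coherent} suggests that we should measure the type and then ask which coherent state is present, as in the estimation scheme of Keyl (2006). But that measurement has a continuum of outcomes, whereas a basis has only as many outcomes as there are dimensions.

We shall replace it, on each non-central copy of $V_\lambda$, by a measurement with finitely many outcomes, at a cost of about $\ln M$ in entropy. There will still be more outcomes than the copy has dimensions. The additional dimensions needed for a Naimark dilation will be borrowed from the central types, which by (\ref{room}) have plenty to lend and by (\ref{rare}) can afford to be measured badly.\footnote{The use of spare dimensions to obtain well localised orthonormal vectors is reminiscent of Bourgain (1988), who worked in an infinite-dimensional space.}

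\subsection{May a measurement be left unfinished?}

A \textit{partial frame} $F$ of length $T$ on $V_\lambda$ is a list of vectors $u_1,\dots,u_T$ for which $L=\one-\sum_t\pr{u_t}$ is positive semidefinite. We regard it as a measurement with $T+1$ outcomes, the last of which, $L$, represents failure. Its \textit{completion} $\hat F$ is the rank-one measurement with $T+D$ outcomes obtained by appending the vectors $L^{1/2}e_1,\dots,L^{1/2}e_D$, where the $e_i$ form an orthonormal basis. Define the \textit{cost} of $F$ on a coherent state $y$ as
\[
G_F(y)=H_F(y)+b_\lambda\langle y|L|y\rangle,\qquad b_\lambda=\min(\kappa_\lambda,\ln D_\lambda).
\]
The obvious penalty for failure would be $\ln D_\lambda$, which grows with $N$. The point of the next lemma is that the smaller penalty $b_\lambda$ suffices. We write $\ln^+t=\max(\ln t,0)$.

\begin{lemma}\label{unfinished}
If $\rho_\lambda=\sum_k\mu_k\pr{x_k}$ with the $x_k$ coherent, then
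\[
\Delta_{\hat F}(\rho_\lambda)\leq\sum_k\mu_kG_F(x_k)+\ln^+\frac{\tau(\lambda)}{P_\rho(\lambda)}+1 .
\]
\end{lemma}

\begin{proof}
We follow Schumacher, Westmoreland and Wootters (1996) in keeping account of the state left after measurement. Consider the channel
\[
\sigma\mapsto\operatorname{diag}\big(\langle u_t|\sigma|u_t\rangle\big)_{t\leq T}\oplus L^{1/2}\sigma L^{1/2}.
\]
Put $\ell=\Tr\rho_\lambda L$ and $\sigma_*=L^{1/2}\rho_\lambda L^{1/2}/\ell$; if $\ell=0$, the terms below that involve $\ell$ are absent. The image of $x_k$ has entropy $H_F(x_k)$, and the image of $\rho_\lambda$ has entropy $H_F(\rho_\lambda)+\ell S(\sigma_*)$. Monotonicity of $\chi$ gives
\[
H_F(\rho_\lambda)+\ell S(\sigma_*)-\sum_k\mu_kH_F(x_k)\leq S(\rho_\lambda).
\]
Now $H_{\hat F}(\rho_\lambda)\leq H_F(\rho_\lambda)+\ell\ln D$, and $S(\sigma_*)\geq-\ln\|\sigma_*\|\geq\ln(\ell/\|\rho_\lambda\|)$. Hence
\[
\Delta_{\hat F}(\rho_\lambda)\leq\sum_k\mu_kH_F(x_k)+\ell\ln(D\|\rho_\lambda\|)+\varphi(\ell).
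\]
The quantity $D\|\rho_\lambda\|$ is at most $D$, and by Lemma~\ref{moment}(a) it is also at most $e^{\kappa_\lambda}\tau(\lambda)/P_\rho(\lambda)$. Its logarithm is thus at most $b_\lambda+\ln^+(\tau(\lambda)/P_\rho(\lambda))$. To finish, use $\ell=\sum_k\mu_k\langle x_k|L|x_k\rangle\leq1$ and $\varphi(\ell)\leq1$.
\end{proof}

\subsection{A random sequence of weak questions}

Our partial frames come from asking weakly, for one random coherent state after another, whether the system is in that state, and stopping at the first `yes'. The resulting vectors are a relaxed version of those that the Kaczmarz algorithm produces (Kwapie\'n and Mycielski 2001; for random versions see Jorgensen, Song and Tian 2019). Sequential weak measurements have also been used to approach the spin coherent measurement by Shojaee \textit{et al.} (2018). What we need is control of the entropy.

\begin{lemma}\label{random}
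There is a random partial frame $F$ on $V_\lambda$, of length $T=\lceil MD\ln(1+b_\lambda)\rceil$, such that $\E\,G_F(y)\leq m+\ln M+6$ for every coherent state $y$.
\end{lemma}

\begin{proof}
Put $\theta=1/M\leq\frac12$ and $\eta=2\theta-\theta^2\geq\theta$. Draw $x_1,x_2,\dots$ independently from $dx$, and define
\[
K_t=\one-\theta\pr{x_t},\qquad u_t=\sqrt\eta\,K_1\cdots K_{t-1}x_t .
\]
Since $K_t^2=\one-\eta\pr{x_t}$, the sum $\sum_{t\leq T}\pr{u_t}$ telescopes, leaving $L=K_1\cdots K_TK_T\cdots K_1\geq0$.

Let $\beta=1-\eta/D$ and $\gamma=\theta^2/(\beta D)\in[0,1]$. For any fixed state $\sigma$, eqn.~(\ref{schur}) gives
\[
\E\,K_t\sigma K_t=\Big(1-\frac{2\theta}{D}\Big)\sigma+\frac{\theta^2}{D}\Phi(\sigma)=\beta\big[(1-\gamma)\sigma+\gamma\Phi(\sigma)\big].
\]
So the vector $y_s=K_s\cdots K_1y$ satisfies $\E\pr{y_s}=\beta^s\sigma_s$, where
\begin{equation}\label{binomial}
\sigma_s=\sum_{k=0}^s\binom sk\gamma^k(1-\gamma)^{s-k}\,\Phi^k(\pr{y}).
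\end{equation}
In particular $\E\langle y|L|y\rangle=\beta^T\leq e^{-\eta T/D}\leq1/(1+b_\lambda)$. The expected penalty for failure is therefore at most $1$, and the failure outcome contributes at most $1/e$ to $H_F(y)$.

Outcome $s+1$ has probability $p_{s+1}=\eta|\langle x_{s+1}|y_s\rangle|^2$, whose mean given $x_{s+1}$ is $\eta\beta^sQ_{\sigma_s}(x_{s+1})$. By concavity of $\varphi$,
\[
\E\,\varphi(p_{s+1})\leq\int\varphi\big(\eta\beta^sQ_{\sigma_s}(x)\big)dx
=(1-\beta)\beta^s\Big[\ln\frac1\eta+s\ln\frac1\beta+W(\sigma_s)\Big].
\]
These bounds are non-negative, so we may sum them over all $s\geq0$. Regard $s$ as a random variable with distribution $(1-\beta)\beta^s$, and $k$ as binomially distributed given $s$, as in (\ref{binomial}). Then
\[
\E s\cdot\ln\frac1\beta=\frac{\beta}{1-\beta}\ln\frac1\beta\leq1,\qquad
\E k=\frac{\gamma\beta}{1-\beta}=\frac{\theta^2}{\eta}\leq\frac1M .
\]
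A non-negative integer variable with mean at most $1$ has entropy at most $2\ln2$, so $H(k|s)\leq2\ln2$. By Lemma~\ref{coherent}, $W(\Phi^k(\pr{y}))\leq m+2mk$. Since $\varphi$ is subadditive, (\ref{binomial}) now yields
\[
\E\,W(\sigma_s)\leq H(k|s)+m+2m\,\E k\leq m+2+2\ln2 .
\]
Altogether, $\E\,G_F(y)\leq1+1/e+\ln M+1+m+2+2\ln2\leq m+\ln M+6$.
\end{proof}

\subsection{The symmetric subspace}

To turn this average into a bound for all $y$ we shall use a different frame on each copy of $V_\lambda$. That cannot work for the symmetric subspace, $\lambda=(N)$, which occurs only once. Here we give a direct construction, using a frame of the kind introduced by Daubechies, Grossmann and Meyer (1986).

\begin{lemma}\label{symmetric}
If $C_1$ is a sufficiently large absolute constant and $N\geq C_1d^7$, then $V_{(N)}$ has a partial frame $F$ with $T+D\leq d^N/2$ and $G_F(y)\leq7d+1$ for every coherent state $y$.
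\end{lemma}

\begin{proof}
Consider first a single oscillator, with $a=(\hat q+i\hat p)/\sqrt2$. For integers $k$ and $l$, let $\Theta_k(q)=\cos(\pi(q-k)/2)$ on $[k-1,k+1]$ and $\Theta_k=0$ elsewhere, and put $g_{kl}(q)=2^{-1/2}\Theta_k(q)e^{i\pi lq}$. As $\sum_k\Theta_k^2=1$, Parseval's identity on each interval shows that the operators $\pr{g_{kl}}$ form a POV measurement.

Let $\Psi$ be a unit vector with bounded occupation number and let $\zeta=(q_0+ip_0)/\sqrt2$ be any complex number. The outcome $(k,l)$ satisfies
\begin{align*}
\E(k-q_0)^2&=\sum_k(k-q_0)^2\|\Theta_k\Psi\|^2\leq2\|(\hat q-q_0)\Psi\|^2+2,\\
\E(\pi l-p_0)^2&=\sum_k\|(\hat p-p_0)\Theta_k\Psi\|^2=\|(\hat p-p_0)\Psi\|^2+\pi^2/4 .
\end{align*}
The second line uses the vanishing of $\Theta_k$ at the ends of its interval, together with $\sum_k\Theta_k\Theta_k'=0$ and $\sum_k(\Theta_k')^2=\pi^2/4$ almost everywhere. Now $(\hat q-q_0)^2+(\hat p-p_0)^2=2(a-\zeta)^\dagger(a-\zeta)+1$. Writing $\nu$ for the expectation of $(a-\zeta)^\dagger(a-\zeta)$, we obtain
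\begin{equation}\label{spread}
\E\big[(k-q_0)^2+(\pi l-p_0)^2\big]\leq4\nu+7,
\end{equation}
and by linearity this holds for mixtures too. An integer variable of variance $V$ has entropy at most $\frac12\ln(2\pi e(V+\frac1{12}))$ (Cover and Thomas 2006). Hence
\begin{equation}\label{onemode}
H(k,l)\leq5+\ln(1+\nu).
\end{equation}

We now measure $V_{(N)}$ as follows. Measure the first system in the standard basis, obtaining $j$. The remaining $n=N-1$ systems are in a symmetric state. Map the occupation number vector $|n_1,\dots,n_d\rangle$ to the state $\bigotimes_{i\neq j}|n_i\rangle$ of $d-1$ oscillators; this is an isometry, since $n_j$ is fixed by the other numbers. Finally, measure each oscillator as above. Every outcome $(j,(k_i,l_i)_{i\neq j})$ has an effect of rank at most one on $V_{(N)}$.

A coherent state has the form $\psi^{\otimes N}$. It gives $j$ with probability $|\psi_j|^2$, and then leaves the oscillators in the state $\Psi$ with amplitudes $(n!/\prod_in_i!)^{1/2}\prod_i\psi_i^{n_i}$. Comparing amplitudes shows that for $i\neq j$,
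\[
a_i\Psi=(\psi_i/\psi_j)\sqrt{\hat n_j}\,\Psi,\qquad \hat n_j=n-\sum_{i'\neq j}a_{i'}^\dagger a_{i'} .
\]
The variable $n_j$ is binomial with mean $\bar n=n|\psi_j|^2$, so $\E(\sqrt{n_j}-\sqrt{\bar n})^2\leq\E(n_j-\bar n)^2/\bar n\leq1$. With $\zeta=\sqrt{\bar n}\,\psi_i/\psi_j$, oscillator $i$ thus has $\nu\leq|\psi_i|^2/|\psi_j|^2$. By (\ref{onemode}) and subadditivity, the entropy of the whole outcome is at most
\[
\ln d+5(d-1)+\sum_{j:\psi_j\neq0}|\psi_j|^2\sum_{i}\ln\Big(1+\frac{|\psi_i|^2}{|\psi_j|^2}\Big)\leq\ln d+5(d-1)+d\leq7d .
\]

Let $F$ retain the outcomes with all $|k_i|,|l_i|\leq N$, and count the rest as failure. Merging outcomes does not increase the entropy. By (\ref{spread}) with $\zeta=0$ and Markov's inequality, failure has probability at most $(4n+7d)/N^2\leq11/N$. Since $D\leq(N+1)^{d-1}$ and $T\leq d(2N+1)^{2d-2}$, the penalty is at most $1$ and $T+D\leq d^N/2$ once $C_1$ is large enough.
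\end{proof}

\subsection{One choice for all states}

\begin{lemma}\label{uniform}
For all but finitely many pairs $(d,N)$, every type $\lambda$ has partial frames $F_1,\dots,F_{f}$, of a common length $T_\lambda$, such that
\begin{equation}\label{averagecost}
\frac1{f}\sum_{\alpha=1}^{f}G_{F_\alpha}(y)\leq m+\ln M+29
\end{equation}
for every coherent state $y$. Moreover, either $T_\lambda+D\leq D(2+M\ln(1+\kappa_\lambda))$, or $\lambda=(N)$ and $T_\lambda+D\leq d^N/2$.
\end{lemma}

\begin{proof}
If $\ln D\leq m$, take each $F_\alpha$ to be an orthonormal basis. Suppose then that $\ln D>m$, and draw the $F_\alpha$ independently as in Lemma~\ref{random}. Their length satisfies the first of the stated bounds, and also $T+1\leq3MD^2$. Consequently
\[
0\leq G_{F_\alpha}(y)\leq\ln(T+1)+\ln D\leq R,\qquad R:=\ln(3M)+3m\ln(N+1).
\]

If $\|y-y'\|\leq1/R$, the two outcome distributions are within $1/R$ in total variation. By coupling and Fano's inequality their entropies differ by at most $\ln(T+1)/R+\ln2$, while the penalties differ by at most $(\ln D)/R$. So the costs differ by less than $2$. Next, $\|\pi(U)-\pi(U')\|\leq N\|U-U'\|$, and comparing volumes in the $2d^2$-dimensional real space of matrices shows that $U(d)$ has a $1/(NR)$-net with at most $(3NR)^{2d^2}$ elements. The coherent states therefore have a $1/R$-net of no greater size.

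At any one point of this net, Hoeffding's inequality shows that the left hand side of (\ref{averagecost}) exceeds $m+\ln M+7$ with probability at most $e^{-2f/R^2}$. Hence some choice of frames satisfies (\ref{averagecost}) everywhere, provided that
\[
f>f_*:=d^2R^2\ln(3NR).
\]
Note that $f_*\leq Cd^6\ln^3(N+d)$. Fix $C_1$ so that Lemma~\ref{symmetric} applies, and so that $N-1>f_*$ and $N\geq5$, whenever $N\geq C_1d^7$. There are two cases.

Suppose $N\geq C_1d^7$. For $N\geq5$, every irreducible representation of the symmetric group other than the trivial and sign representations has dimension at least $N-1$ (see Rasala 1977). The sign representation does not occur, as $N>d$. So $f>f_*$ unless $\lambda=(N)$. For that type we use Lemma~\ref{symmetric} instead, noting that $7d+1\leq m+29$.

Suppose $N<C_1d^7$, so that $f_*\leq Cd^7$. Let $\lambda$ have $k$ non-zero parts. From $m<\ln D\leq k(d-1)\ln(N+1)$ we get $k\geq d/(C\ln d)$. From $m<\ln D\leq N\ln d$ we get $\lambda_1\geq N/d\geq d/(C\ln d)$. Every standard tableau on the first row and column of $\lambda$ extends to one on $\lambda$, so
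\[
f\geq\binom{\lambda_1+k-2}{k-1}\geq2^{\min(\lambda_1,k)-1}.
\]
This exceeds $f_*$ for all $d$ above some absolute constant. Only finitely many pairs $(d,N)$ remain.
\end{proof}

\subsection{Assembling the basis}

\begin{proof}[Proof of Theorem~\ref{main}]
Any basis has excess at most $N\ln d$, so the exceptional pairs of Lemma~\ref{uniform} can be absorbed in $C$. For the other pairs, assign to the $\alpha$th copy of each non-central $V_\lambda$ the completed frame $\hat F_\alpha$ of that lemma. Taking inner products with the frame vectors maps this copy isometrically into $\C^{T_\lambda+D_\lambda}$. By (\ref{room}), the total number of coordinates required is
\[
\sum_{\lambda\ \text{non-central}}f_\lambda(T_\lambda+D_\lambda)\leq\frac{d^N}{2}+\frac{d^N}{2}=d^N ,
\]
where one half allows for the symmetric subspace. We may therefore give the different copies disjoint sets of coordinates in $\C^{d^N}$. This defines an isometry on the sum of the non-central types. Extend it in any way to a unitary map from $(\C^d)^{\otimes N}$ to $\C^{d^N}$, and let $B$ be the inverse image of the standard basis. On a state supported in a non-central copy, measurement of $B$ has the same statistics as that copy's frame. Nothing in the construction depends on $\rho$.

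If $N(\ln d-S(\rho))\leq M$, then $\Delta_B(\rho^{\otimes N})\leq M=m+A$ and we are done. Otherwise, since $\ln d-S(\rho)=\sum_ir_i\ln(dr_i)\leq\xi$, we have $N\xi>M$. By (\ref{rare}), the central types then have total probability $P_c\leq C/M$. Let $\omega_c$ be the normalised central part of $\rho^{\otimes N}$, omitted if $P_c=0$. Convexity (\ref{convex}) gives
\begin{equation}\label{split}
\Delta_B(\rho^{\otimes N})\leq P_c\,\Delta_B(\omega_c)+\sum_{\lambda\ \text{non-central}}\frac{P_\rho(\lambda)}{f_\lambda}\sum_{\alpha=1}^{f_\lambda}\Delta_{\hat F_\alpha}(\rho_\lambda).
\end{equation}

For the first term, Lemma~\ref{moment}(a) gives $\|\omega_c\|\leq d^{-N}e^{5M}/P_c$. Thus
\[
P_c\,\Delta_B(\omega_c)\leq P_c\ln\big(d^N\|\omega_c\|\big)\leq5MP_c+\varphi(P_c)\leq C .
\]
For the second, write $\rho_\lambda$ as a mixture of coherent states, using the same mixture for every $\alpha$. By Lemmas~\ref{unfinished} and~\ref{uniform}, the second term of (\ref{split}) is at most
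\[
m+\ln M+30+\sum_\lambda P_\rho(\lambda)\ln^+\frac{\tau(\lambda)}{P_\rho(\lambda)}\leq m+\ln M+31,
\]
since $\ln^+t\leq t$ and $\sum_\lambda\tau(\lambda)=1$. Finally, $\ln M\leq2\ln d+\ln(1+A)$.
\end{proof}

\section{Is some loss unavoidable?}\label{lower}

We turn to Theorem~\ref{second}. Its final assertion follows from the others and (\ref{mutual}), which shows that $\sup_\rho\Delta_B(\rho^{\otimes N})\geq\Gamma_N$ for every basis. Measurements with continuous outcomes may be admitted in computing $I_{acc}$, since their mutual information is a supremum over finite coarse grainings.

\subsection{The upper bound}

Measure the type, and then perform the measurement $D_\lambda\pr{x}\,dx$ on $V_\lambda$. For a state of the form $\omega=\bigoplus_\lambda P(\lambda)\,\omega_\lambda\otimes\one/f_\lambda$, put
\[
\delta(\omega)=\sum_\lambda P(\lambda)\big[W(\omega_\lambda)-S(\omega_\lambda)\big].
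\]
Relative to the measure $D_\lambda\,dx$ on each type, the outcome has entropy
\[
H(P)+\sum_\lambda P(\lambda)W(\omega_\lambda)=S(\omega)+\delta(\omega)-\sum_\lambda P(\lambda)\ln f_\lambda .
\]
The last term is linear in $\omega$ and drops out of the mutual information, which therefore equals $\chi+\delta(\bar\omega)-\E\,\delta(\rho^{\otimes N})$.

Jensen's inequality gives $\varphi(\langle x|\sigma|x\rangle)\geq\langle x|\varphi(\sigma)|x\rangle$, so $W\geq S$ and $\delta(\bar\omega)\geq0$. On the other hand, Holevo's bound applied to the mixture of Lemma~\ref{coherent}(a) gives $W(\rho_\lambda)-w_\lambda\leq S(\rho_\lambda)$, so $\delta(\rho^{\otimes N})\leq m$. Hence $I_{acc}\geq\chi-m$, and $\Gamma_N\leq m$.

\subsection{The lower bound}

Here we need the fact that coherent states minimise the Wehrl entropy:
\begin{equation}\label{wehrl}
W(\phi)\geq w_\lambda\quad\text{for every unit vector }\phi\in V_\lambda .
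\end{equation}
For spin systems this was proved by Lieb and Solovej (2014). The general statement is due to Zhang (2026; see the account in Reuvers (2026)). A proof is included in the Appendix.

Fix $0<\epsilon<1/d$, let $\rho$ have eigenvalues $r_i\propto\epsilon^{i}$, and consider the repeated preparation of $U\rho U^\dagger$ with $U$ Haar distributed. The average state is maximally mixed within each type, so
\[
\chi=\sum_\lambda P_\rho(\lambda)\big[\ln D_\lambda-S(\rho_\lambda)\big].
\]

Take any measurement. We may think of the preparation as selecting a type, a copy of $V_\lambda$ and a coherent state $x_k$ from the mixture for $\rho_\lambda$, all independently of $U$, and then sending $y=\pi(U)x_k$. Revealing the type and the copy cannot reduce the mutual information. Given these, the outcome depends on $U$ only through $y$, which is uniformly distributed. Restrict the measurement to the copy and refine it into rank-one effects $t_i\pr{\phi_i}$, with $\|\phi_i\|=1$ and $\sum_it_i=D$. The mutual information between $y$ and the outcome is then
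\[
\sum_i\int t_iQ_{\phi_i}(y)\ln\big(DQ_{\phi_i}(y)\big)\,dy=\ln D-\sum_i\frac{t_i}{D}W(\phi_i)\leq\ln D-w_\lambda .
\]
It follows that
\begin{equation}\label{gap}
\Gamma_N\geq\sum_\lambda P_\rho(\lambda)\big[w_\lambda-S(\rho_\lambda)\big].
\end{equation}

The space $V_\lambda$ is spanned by words in the $d-1$ simple lowering operators applied to $v$. In an eigenbasis of $\rho$, each such operator multiplies the eigenvalue of $\pi(\rho)$ by $\epsilon$. So the eigenvalues of $\rho_\lambda$ are proportional to $\epsilon^k$, $k\geq0$, with multiplicity one for $k=0$ and at most $d^k$ in general. Therefore, uniformly in $\lambda$,
\[
S(\rho_\lambda)\leq s(\epsilon):=\sum_{k\geq1}(d\epsilon)^k\big(1+k\ln(1/\epsilon)\big).
\]
As $N\to\infty$, $\lambda/N$ converges in probability to $(r_1,\dots,r_d)$ (Keyl and Werner 2001). The $r_i$ are distinct, so every $c_{ij}$ tends to infinity and $w_\lambda$ tends to $m$ in probability. By (\ref{gap}), $\liminf_N\Gamma_N\geq m-s(\epsilon)$. Since $s(\epsilon)\to0$ as $\epsilon\to0$, Theorem~\ref{second} follows.

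\section{Conclusion}

Brukner and Zeilinger asked for a total information content that is unitarily invariant and can be read off from measurements chosen independently of the state. Their observation about sums over mutually unbiased bases is correct, as is Timpson's reply that a measure of information need not have such sums invariant. But we have seen that the Shannon information comes very near to supplying what was asked for. A single projective measurement on $N$ systems has Shannon information $NS(\rho)$ for every $\rho$, apart from an error bounded independently of $N$.

For long sequences the least possible error lies between $d(d-1)/2$ and $d(d-1)/2+2\ln d+C$. To leading order, then, ignorance of the eigenbasis costs one nat for each of the $d(d-1)/2$ complex parameters needed to specify it, and this cost is paid once for the whole sequence.

Two questions remain. We have not determined whether the term $2\ln d$ is needed for orthonormal bases, and we have made no attempt to keep $C$ small. Also, our basis is obtained by a random choice, and we do not know whether one with the same guarantee can be measured efficiently.

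\appendix
\section{Appendix: The Least Wehrl Entropy}

We prove (\ref{wehrl}) so that the argument is self-contained; no novelty is claimed for it. The gradient identity used below is of the kind found by Carlen (1991) and Bodmann (2004).

For $\psi\in V_\lambda$ write $\psi(U)=\langle\pi(U)v|\psi\rangle$. Fix $p>1$ and let $\phi$ maximise the twice continuously differentiable function $J(\psi)=\int|\psi(U)|^{2p}dU$ over unit vectors. We show that $\phi$ is coherent. Put $h=|\phi(U)|^2$ and $J=J(\phi)$. For $\psi\perp\phi$ and complex $z$,
\[
J(\phi+z\psi)\leq J\,(1+|z|^2\|\psi\|^2)^p ,
\]
with equality at $z=0$. Applying $\partial_z$ and $\partial_z\partial_{\bar z}$ there gives
\begin{equation}\label{variation}
\int h^{p-1}\overline{\phi(U)}\psi(U)\,dU=0,\qquad p\int h^{p-1}|\psi(U)|^2dU\leq J\|\psi\|^2 .
\end{equation}

Let $Y_a$ run through the Hermitian matrices $E_{jj}$, $(E_{jk}+E_{kj})/\sqrt2$ and $i(E_{kj}-E_{jk})/\sqrt2$, $j<k$, where the $E_{jk}$ are matrix units. Let $\hat Y_a$ be the corresponding generators on $V_\lambda$. The Casimir operator $\sum_a\hat Y_a^2$ equals $|\lambda|^2+c$, where $|\lambda|^2=\sum_j\lambda_j^2$ and $c=\sum_{j<k}(\lambda_j-\lambda_k)$. Let $\partial_a$ be differentiation along $t\mapsto Ue^{itY_a}$, and let $\Lambda$ be the sum of $|\partial_a\phi(U)|^2$ over the off-diagonal $Y_a$.

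The diagonal derivatives multiply $\phi(U)$ by $-i\lambda_j$. Since $v$ is a highest weight vector, the two off-diagonal derivatives belonging to a pair $j<k$ differ by a factor $-i$. Using also the invariance of the Hilbert-Schmidt inner product under conjugation, we find
\begin{gather*}
\sum_a|(\hat Y_a\phi)(U)|^2=\sum_a|\partial_a\phi(U)|^2=|\lambda|^2h+\Lambda,\\
\sum_a(\partial_ah)^2=2h\Lambda,\qquad \sum_a\partial_a^2h=2\Lambda-2ch .
\end{gather*}
Thus $\sum_a\partial_a^2h^p=2ph^{p-1}(p\Lambda-ch)$, both sides vanishing at the zeros of $h$. Integration over the group gives $\int h^{p-1}\Lambda\,dU=cJ/p$.

Now put $\mu_a=\langle\phi|\hat Y_a|\phi\rangle$ and $|\mu|^2=\sum_a\mu_a^2$. Apply (\ref{variation}) to $\psi=(\hat Y_a-\mu_a)\phi$ and sum over $a$. The result is
\[
p\big(|\lambda|^2+c/p-|\mu|^2\big)J\leq\big(|\lambda|^2+c-|\mu|^2\big)J ,
\]
whence $|\mu|\geq|\lambda|$. After rotating $\phi$ we may suppose that $\sum_a\mu_aY_a$ is diagonal. Then $|\mu|^2$ is the average, in the state $\phi$, of $\mu\cdot\nu$ over the weights $\nu$ of $V_\lambda$. Every weight has $|\nu|\leq|\lambda|$, with equality only for permutations of $\lambda$. So $\phi$ must lie in the weight space of one such permutation, which is spanned by a coherent state.

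Hence $\int Q_\psi^{\,p}\,dx\leq\int Q_v^{\,p}\,dx$ for all unit vectors $\psi$ and all $p>1$. Both sides equal $1/D$ at $p=1$, and comparing their right derivatives there gives (\ref{wehrl}).

\section*{References}

B\u{a}descu, C., O'Donnell, R. and Wright, J. (2019). Quantum state certification. Proceedings of the 51st ACM Symposium on Theory of Computing, 503-514.

Bodmann, B.G. (2004). A lower bound for the Wehrl entropy of quantum spin with sharp high-spin asymptotics. Communications in Mathematical Physics 250, 287-300.

Bourgain, J. (1988). A remark on the uncertainty principle for Hilbertian basis. Journal of Functional Analysis 79, 136-143.

Brukner, C. and Zeilinger, A. (1999). Operationally invariant information in quantum measurements. Physical Review Letters 83, 3354.

Brukner, C. and Zeilinger, A. (2001). Conceptual inadequacy of the Shannon information in quantum measurements. Physical Review A 63, 022113.

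Carlen, E.A. (1991). Some integral identities and inequalities for entire functions and their application to the coherent state transform. Journal of Functional Analysis 97, 231-249.

Cover, T.M. and Thomas, J.A. (2006). Elements of Information Theory, 2nd edition. Hoboken: Wiley.

Daubechies, I., Grossmann, A. and Meyer, Y. (1986). Painless nonorthogonal expansions. Journal of Mathematical Physics 27, 1271-1283.

Goodman, R. and Wallach, N.R. (2009). Symmetry, Representations, and Invariants. New York: Springer.

Hall, M.J.W. (2000). Comment on `Conceptual Inadequacy of Shannon Information...' by C. Brukner and A. Zeilinger. arXiv:quant-ph/0007116.

Hayashi, M. (2001). Asymptotics of quantum relative entropy from a representation theoretical viewpoint. Journal of Physics A 34, 3413-3419. arXiv:quant-ph/9704040.

Hiai, F. and Petz, D. (1991). The proper formula for relative entropy and its asymptotics in quantum probability. Communications in Mathematical Physics 143, 99-114.

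Holevo, A.S. (1973). Bounds for the quantity of information transmitted by a quantum communication channel. Problems of Information Transmission 9, 177-183.

Jorgensen, P., Song, M.-S. and Tian, F. (2019). A Kaczmarz algorithm for sequences of projections, infinite products, and applications to frames in IFS $L^2$ spaces. arXiv:1904.04414.

Jozsa, R., Robb, D. and Wootters, W.K. (1994). Lower bound for accessible information in quantum mechanics. Physical Review A 49, 668-677.

Keyl, M. (2006). Quantum state estimation and large deviations. Reviews in Mathematical Physics 18, 19-60.

Keyl, M. and Werner, R.F. (2001). Estimating the spectrum of a density operator. Physical Review A 64, 052311.

Kwapie\'n, S. and Mycielski, J. (2001). On the Kaczmarz algorithm of approximation in infinite-dimensional spaces. Studia Mathematica 148, 75-86.

Lieb, E.H. and Solovej, J.P. (2014). Proof of an entropy conjecture for Bloch coherent spin states and its generalizations. Acta Mathematica 212, 379-398.

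Lindblad, G. (1975). Completely positive maps and entropy inequalities. Communications in Mathematical Physics 40, 147-151.

Rasala, R. (1977). On the minimal degrees of characters of $S_n$. Journal of Algebra 45, 132-181.

Reuvers, R. (2026). Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry. arXiv:2609.33498.

Schumacher, B., Westmoreland, M. and Wootters, W.K. (1996). Limitation on the amount of accessible information in a quantum channel. Physical Review Letters 76, 3452-3455.

Shojaee, E., Jackson, C.S., Riofr\'io, C.A., Kalev, A. and Deutsch, I.H. (2018). Optimal pure-state qubit tomography via sequential weak measurements. Physical Review Letters 121, 130404.

Sugita, A. (2002). Proof of the generalized Lieb-Wehrl conjecture for integer indices larger than one. Journal of Physics A 35, L621-L626.

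Timpson, C.G. (2003). On a supposed conceptual inadequacy of the Shannon information in quantum mechanics. Studies in History and Philosophy of Modern Physics 34, 441-468. arXiv:quant-ph/0112178.

Watanabe, K. and Takagi, R. (2025). Universal work extraction in quantum thermodynamics. arXiv:2504.12373.

Wehrl, A. (1979). On the relation between classical and quantum-mechanical entropy. Reports on Mathematical Physics 16, 353-358.

Zhang (2026). Work on the Wehrl entropy bound for compact connected semisimple Lie groups, as cited in Reuvers (2026), Section 1.

\end{document}
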